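\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\hx{\hat x}
\def\hm{\hat\mu}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Invariance of the sign of the Lyapunov exponent]{An elementary proof
of the topological invariance of the sign of the Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruin and Luzzatto proved that conjugacies between $C^3$ multimodal maps
preserve the sign of the Lyapunov exponent of a non-atomic ergodic measure.
We give a self-contained proof, valid for $C^2$ maps, which uses neither
Markov extensions nor real bounds.
\end{abstract}

\maketitle

\section{Statement of results}

Let $f:I\to I$ be a $C^2$ map of a compact interval with finitely many
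critical points. We assume that each critical point $c$ is \emph{non-flat}:
near $c$ we can write $f=P\circ u$, where $u$ is a $C^2$ diffeomorphism with
$u(c)=0$, and $P(t)=f(c)\pm|t|^\ell$ with $\ell\ge2$ and either sign on each
side of $0$. More generally, we allow any $P$ which is $C^3$ with
non-positive Schwarzian derivative for $t\neq0$. The \emph{Lyapunov
exponent} of an ergodic invariant probability measure $\mu$ is
\[
\lambda_f(\mu)=\int\log|Df|\,d\mu\in[-\infty,\infty).
\]

Let $g:J\to J$ be a second map of this kind, and let $h:I\to J$ be a
homeomorphism with $h\circ f=g\circ h$. We say that $h$ \emph{respects
critical points} if it maps the interior critical points of $f$ onto those
of $g$. Every conjugacy does so when these are all turning points.

\begin{theorem}\label{main}
Suppose that $f$ and $g$ are conjugate by a homeomorphism $h$ which respects
critical points. If $\mu$ is a non-atomic ergodic invariant probability
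measure of $f$, then $\lambda_f(\mu)$ and $\lambda_g(h_*\mu)$ are either
both zero or both positive.
\end{theorem}

For $C^3$ maps this is the main theorem of Bruin and Luzzatto \cite{BL}.
Two points about the hypotheses should be made explicit.

First, non-flatness is expressed in \cite{BL} by the estimate
$|f(x)-f(c)|\asymp|x-c|^\ell$. If $f$ is $C^k$ with $k\ge\max(3,\ell)$,
this implies our condition with $u(x)=x-c$, since by Taylor's theorem the
Schwarzian derivative is asymptotic to $(1-\ell^2)/(2(x-c)^2)$. For less
smooth $f$ the estimate alone does not control $Df$, and the distortion
theorems invoked in \cite{BL} require a normal form as above. We read the
hypothesis in this standard sense and claim nothing beyond it.

Second, the condition on $h$ is not stated in \cite{BL}, where the proof is
written for multimodal maps and their intervals of monotonicity. If
inflection points are admitted, it is the usual convention \cite{Li,RL},
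and the theorem is false without it.

\begin{proposition}\label{example}
There are conjugate unimodal polynomials $f$ and $g$, the second with a
critical inflection point, and a non-atomic ergodic measure of $f$ whose
exponent is $\log2$, while its image has exponent $0$ for $g$.
\end{proposition}

The proof in \cite{BL}, which extends an argument of Bruin and Keller
\cite{BK}, characterises positive exponent by liftability to Hofbauer's
Markov extension. It uses Keller's lifting theorems \cite{Ke}, the uniform
repulsion of long periodic orbits due to Martens, de Melo and van Strien
\cite{MMS}, and the negative Schwarzian theorems of Kozlovski \cite{Ko} and
van Strien and Vargas \cite{SV}. The Markov extension can be traded for the
unstable intervals of Ledrappier \cite{Le} and Dobbs \cite{Do}. The
difficulty is then to deduce expansion from the existence of such intervals.
The arguments we know do this through the real bounds behind
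\cite{MMS,Ko,SV} or, in the absence of critical points, through Ma\~n\'e's
theorem \cite{Ma}.

Our proof uses none of these results. It takes for granted only basic
ergodic theory and the fact that maps with non-positive Schwarzian
derivative do not decrease cross-ratios. As in the Denjoy--Schwartz
argument, distortion is controlled by a sum of lengths of intervals. We
bound this sum \emph{on average}, using the invariance of $\mu$ in place of
disjointness (Lemma~\ref{lengths}). If the exponent were zero, many first
returns to a suitable small interval would then be almost isometries.
Applying this at two scales gives two commuting contractions, of which the
one with the longer return time moves points less. This is impossible.

Lemma~\ref{nonneg}, Lemma~\ref{koebe} and the ``only if'' part of
Proposition~\ref{criterion} are known; they are credited and proved below.
The computation of the exponent from a return map is also used in
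\cite{BK,BL}. We have not found Lemma~\ref{lengths} or the two-scale
argument in the literature.

\section{Proof of Theorem \ref{main}}

Throughout this section $\mu$ is non-atomic and ergodic,
$\lambda=\lambda_f(\mu)$, and $B(x,r)=[x-r,x+r]$. Almost no point is
asymptotic to a periodic orbit, because the time averages of almost every
point converge to $\mu$. The first lemma is due to Przytycki \cite{Pr}; the
short proof is essentially that of Rivera-Letelier
\cite[Proposition A.1]{RL}.

\begin{lemma}\label{nonneg}
We have $\lambda\ge0$. In particular, $\log|Df|$ is integrable.
\end{lemma}

\begin{proof}
Otherwise $\int\log(|Df|+\eps)\,d\mu<0$ for some $\eps>0$. Choose $r>0$ such
that $|Df(y)|\le|Df(x)|+\eps$ whenever $|x-y|\le r$. Almost every $x$ is
recurrent and satisfies $p_n:=\prod_{k<n}(|Df(f^kx)|+\eps)\to0$. Put
$\delta=r/\sup_{n\ge0}p_n$. By induction, $|Df^n|\le p_n$ on
$B(x,\delta)\cap I$. For $n$ with $p_n\le1/2$ and $|f^nx-x|\le\delta/2$, the
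map $f^n$ contracts this interval into itself. So $x$ is asymptotic to a
periodic orbit, a contradiction.
\end{proof}

Let $X$ be the space of full orbits $\hx=(x_n)_{n\in\Z}$, with the shift
$\sigma$ and the projection $\pi(\hx)=x_0$. Let $\hm$ be the natural
extension of $\mu$, that is, the ergodic $\sigma$-invariant measure with
$\pi_*\hm=\mu$.

An \emph{inverse branch of order $n$} on an interval $V$ is a continuous map
$\phi:V\to I$ such that $f^n\circ\phi=\mathrm{id}$ and $Df^n\ne0$ on
$\phi(V)$. The set where two branches of order $n$ agree is open and closed
in $V$. Hence
\begin{equation}\label{unique}
\text{two inverse branches on $V$ of the same order are equal if their
images meet.}
\end{equation}

A \emph{block} is a pair $(V,A)$, where $V\subset I$ is a compact interval,
$A\subset X$ has positive measure, $\pi(A)$ lies in a compact subset of the
interior of $V$, and the following hold.
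\begin{itemize}
\item[(B1)] For $\hx\in A$ and $n\ge1$ there is an inverse branch
$\phi_{\hx,n}$ of order $n$ on $V$, with image in the interior of $I$, which
sends $x_0$ to $x_{-n}$.
\item[(B2)] These branches form an equicontinuous family.
\item[(B3)] For some metric inducing the topology of $V$, the branch
$\phi_{\hx,n}$ is a contraction of $V$ into itself whenever $\hx$ and
$\sigma^{-n}\hx$ both lie in $A$.
\end{itemize}

\begin{proposition}\label{criterion}
The exponent $\lambda$ is positive if and only if there is a block.
\end{proposition}

\begin{proof}[Proof of the ``only if'' part]
This is the unstable manifold construction of \cite{Le,Do}. Extend $f$ to
$\R$ with $|D^2f|\le L$, and choose $\theta\in(0,1)$ with
$\lambda+\log\theta>0$. For $\hx\in X$ put
\[
a_n=|Df(x_{-n})|,\qquad t_n=\prod_{k=1}^n(\theta a_k)^{-1},\qquad t_0=1.
\]
By the ergodic theorem, almost surely $t_n\to0$ exponentially and
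$\frac1n\log a_n\to0$. So there are $K>0$, $\gamma<1$ and a set $A_0$ of
positive measure on which $t_n\le K\gamma^n$ and $t_n\le Ka_n$ for all
$n\ge1$.

Let $\hx\in A_0$ and $0<4\delta KL\le1-\theta$. On
$B_n=B(x_{-n},4\delta t_n)$, $n\ge1$, we have $|Df|\ge\theta a_n$, so $f$
maps $B_n$ diffeomorphically over $B_{n-1}$. Composing the inverses gives
branches $B_0\to B_n$ which send $x_0$ to $x_{-n}$ and have derivative at
most $t_n$ in absolute value. If $B_0$ or one of its images under these
branches is not contained in $I$, the same holds for all later images, since
$f(I)\subset I$. Then $x_{-n}$ tends to $\partial I$. As
$\mu(\partial I)=0$, this happens only on a null set, which we remove from
$A_0$.

Choose $n_0$ with $K\gamma^{n_0}\le1/3$, and a non-periodic point $v$ in the
support of $\pi_*(\hm|_{A_0})$. Decrease $\delta$ until $V=B(v,2\delta)$ is
disjoint from $f^n(V)$ for $0<n<n_0$, and put
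$A=A_0\cap\pi^{-1}B(v,\delta)$. Then (B1) and (B2) hold. If
$\hx,\sigma^{-n}\hx\in A$, then $n\ge n_0$. Thus $|D\phi_{\hx,n}|\le1/3$ and
$\phi_{\hx,n}(V)\subset B(x_{-n},\delta)\subset V$, which gives (B3).
\end{proof}

For the converse we need a form of the classical Koebe principle; compare
\cite[Chapter IV]{dMvS}. For $N>1$ write $\kappa=\log\frac{N+1}{N-1}$.

\begin{lemma}\label{koebe}
For every $\eps>0$ there is $\delta>0$ with the following property. Let
$\phi$ be an inverse branch of order $n$ on $T=B(y,N^2r)$, and suppose that
the intervals $T_k=f^{n-k}\phi(T)$, $1\le k\le n$, are shorter than
$\delta$. Then the oscillation of $\log|D\phi|$ on $B(y,Nr)$ is at most
$3\eps\sum_{k=1}^n|T_k|+2\kappa$.
\end{lemma}

\begin{proof}
For a diffeomorphism $u$ put $u[x,x']=|u(x)-u(x')|/|x-x'|$ and
$u[x,x]=|Du(x)|$. It multiplies the cross-ratio
$\frac{(d-a)(c-b)}{(b-a)(d-c)}$ of $a<b<c<d$ by
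\[
Q(u)=\frac{u[a,d]\,u[b,c]}{u[a,b]\,u[c,d]}.
\]
If $u$ has non-positive Schwarzian derivative, then $Q(u)\ge1$
\cite[Section IV.1]{dMvS}. If $u$ is a $C^2$ diffeomorphism of a compact
interval, then $\log u[x,x']$ is a symmetric $C^1$ function of $(x,x')$. Its
first order Taylor terms at $(a,a)$ cancel in $\log Q(u)$, so
$\log Q(u)=o(d-a)$ uniformly. Apply this to $f$ away from the critical
points, and to the factors of $f=P\circ u$ near them. We obtain $\delta$
such that $Q(f)\ge e^{-\eps(d-a)}$ whenever $d-a<\delta$ and $[a,d]$
contains no critical point.

Consequently $Q(\phi)\le e^\Delta$ on $T$, where $\Delta=\eps\sum_k|T_k|$,
and by continuity this remains true when points coalesce. Let $x<x'$ lie in
$B(y,Nr)$, and let $a$ be the left endpoint of $T$. The quadruple
$(a,x,x,x')$ and the monotonicity of $\phi$ give
\[
|D\phi(x)|\le e^\Delta\,\frac{\phi[a,x]}{\phi[a,x']}\,\phi[x,x']
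\le e^\Delta\,\frac{x'-a}{x-a}\,\phi[x,x']
\le e^{\Delta+\kappa}\phi[x,x'].
\]
The right endpoint gives the same bound for $|D\phi(x')|$. The quadruple
$(x,x,x',x')$ gives $\phi[x,x']^2\le e^\Delta|D\phi(x)D\phi(x')|$. Hence the
ratio of the two derivatives, in either order, is at most
$e^{3\Delta+2\kappa}$.
\end{proof}

Now fix a block $(V,A)$. For $E\subset A$ of positive measure and
$\hx\in E$, let $R=R(\hx)$ be the least $n\ge1$ with $\sigma^{-n}\hx\in E$.
We call $\phi_{\hx,R}$ the \emph{first return branch} of $\hx$ to $E$. The
sets
\begin{equation}\label{tower}
\sigma^{-k}\{\hx\in E:R(\hx)\ge k\},\qquad k\ge1,
\end{equation}
partition $X$ up to a null set. The chain rule therefore gives Kac's formula
\begin{equation}\label{kac}
\int_E\log|D\phi_{\hx,R}(x_0)|\,d\hm=-\lambda.
\end{equation}

\begin{lemma}\label{lengths}
If $T$ is an interval with $\pi(E)\subset T\subset V$, then
\[
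\int_E\sum_{k=1}^{R}|\phi_{\hx,k}(T)|\,d\hm\le2\,|I|\,\mu(T).
\]
\end{lemma}

\begin{proof}
Fix $y\in I$, and let $U$ be the union of all the intervals
$\phi_{\hx,k}(T)$ which contain $y$. Each has measure at most
$\mu(f^{-k}T)=\mu(T)$. Considering the two sides of $y$ separately, we get
$\mu(U)\le2\mu(T)$. If $\hx\in E$ and $y\in\phi_{\hx,k}(T)$, then
$\pi(\sigma^{-k}\hx)=x_{-k}\in U$. Since the sets \eqref{tower} are
disjoint,
\[
\sum_{k\ge1}\hm\{\hx\in E:R\ge k,\ y\in\phi_{\hx,k}(T)\}
\le\hm(\pi^{-1}U)\le2\mu(T).
\]
Integrate over $y\in I$ with respect to Lebesgue measure.
\end{proof}

In the next lemma we square the return branch so that it preserves
orientation.

\begin{lemma}\label{isometry}
Assume $\lambda=0$. Given $N\ge10^4$ and $C>0$, there is $r_0(N,C)>0$ with
the following property. Let $0<r<r_0(N,C)$, and let $E\subset A$ be a set of
positive measure such that
\[
\pi(E)\subset B(y,r),\qquad \mu(B(y,N^2r))\le C\hm(E).
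\]
Then $B(y,N^2r)\subset V$, and for all $\hx$ in a subset of $E$ of measure
at least $\hm(E)/2$, the square $\Phi=\phi\circ\phi$ of the first return
branch $\phi$ satisfies
\[
|D\Phi-1|\le300/N\ \text{ on }B(y,Nr/2),\qquad
|\Phi-\mathrm{id}|\le7r\ \text{ on }B(y,r).
\]
\end{lemma}

\begin{proof}
Put $T=B(y,N^2r)$ and $\eps=\kappa/(2C|I|)$, and take $\delta$ from
Lemma~\ref{koebe}. If $r_0$ is small, then $T\subset V$, and by (B2) all the
intervals $\phi_{\hx,k}(T)$ are shorter than $\delta$. Define
\[
\beta(\hx)=3\eps\sum_{k=1}^R|\phi_{\hx,k}(T)|+3\kappa,\qquad
\xi(\hx)=\log|D\phi(x_0)|,\qquad\text{where }\phi=\phi_{\hx,R}.
\]
By Lemma~\ref{lengths}, the mean of $\beta$ over $E$ is at most $6\kappa$.
By Lemma~\ref{koebe}, the oscillation of $\log|D\phi|$ on $B(y,Nr)$ is at
most $\beta-\kappa$.

Both $x_0$ and $\phi(x_0)$ lie in $B(y,r)$. If $|D\phi|\ge\frac{N+1}{N-1}$
held throughout $B(y,Nr)$, then $\phi$ would map this interval over itself,
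contrary to (B3). So $\log|D\phi|<\kappa$ somewhere in it, and therefore
$\xi\le\beta$. But $\xi$ has mean zero by \eqref{kac}, so the mean of
$|\xi|$ is at most $12\kappa$. By Markov's inequality, on at least half of
$E$ we have
\[
\sup_{B(y,Nr)}\big|\log|D\phi|\big|\le|\xi|+\beta\le36\kappa\le100/N.
\]
For such a branch, $|\phi(w)-y|\le r+1.02\,(|w-y|+r)$ on $B(y,Nr)$. In
particular $\phi$ maps $B(y,Nr/2)$ into $B(y,Nr)$, and the chain rule gives
the bound on $D\Phi$. Applying the same inequality twice gives
$|\Phi(w)-y|\le6r$ for $w\in B(y,r)$.
\end{proof}

Intervals to which Lemma~\ref{isometry} applies are found by a standard
averaging argument. We regard $\mu$ as a measure on $\R$.

\begin{lemma}\label{doubling}
Let $M\ge1$ be an integer, $\alpha$ a non-zero finite measure on an interval
$T\subset\R$, and $\rho:T\to[0,\infty)$ a function with Lipschitz constant
at most $1/(2M)$. Suppose that $\rho(z)>0$ and $B(z,M\rho(z))\subset T$ for
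$\alpha$-almost every $z$. Then on a set of $z$ of positive
$\alpha$-measure,
\[
\alpha(B(z,\rho(z)))>0\quad\text{and}\quad
\frac{\mu(B(z,M\rho(z)))}{\alpha(B(z,\rho(z)))}
\le8M\,\frac{\mu(T)}{\alpha(T)}.
\]
\end{lemma}

\begin{proof}
The first inequality holds almost everywhere. Fix $w\in T$, and consider the
points $z$ with $\rho(z)>0$ and $w\in B(z,M\rho(z))$. They satisfy
$\rho(w)/2\le\rho(z)\le2\rho(w)$, so they lie in $B(w,2M\rho(w))$. Cut this
interval into $8M$ equal pieces. The piece containing $z$ lies in
$B(z,\rho(z))$. Hence the integral of $1/\alpha(B(z,\rho(z)))$ over these
$z$, with respect to $\alpha$, is at most $8M$. Integrating over $w\in T$
with respect to $\mu$, we find that the $\alpha$-integral of the quotient in
the statement is at most $8M\mu(T)$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Proposition~\ref{criterion}]
By Lemma~\ref{nonneg} it suffices to exclude $\lambda=0$, so assume this.
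Put
\[
N_1=10^{10},\quad N_2=10^4,\quad C_1=8N_1^2/\hm(A),\quad C_2=16N_2^2C_1,
\]
and fix $r>0$ smaller than both $r_0(N_1,C_1)$ and $r_0(N_2,C_2)$.

\emph{The first scale.} Apply Lemma~\ref{doubling} with $T=\R$, $M=N_1^2$,
$\rho\equiv r$ and $\alpha=\pi_*(\hm|_A)$. It gives $y$ such that
$E=A\cap\pi^{-1}B(y,r)$ has positive measure and
$\mu(B(y,N_1^2r))\le C_1\hm(E)$. Let $E'\subset E$ be the subset provided by
Lemma~\ref{isometry}. Among the first return branches to $E$ of points of
$E'$, choose one of least order $s$, and let $\Phi$ be its square. By (B3),
$\Phi$ has a unique fixed point $p$, which attracts all of $V$.

\emph{The second scale.} On $T=B(y,N_1r/2)$ put
\[
\rho(w)=|\Phi(w)-w|/10.
\]
This function has Lipschitz constant at most $30/N_1\le1/(2N_2^2)$, is at
most $r$ on $B(y,r)$, and can vanish only at $p$. The measure
$\alpha=\pi_*(\hm|_{E'})$ is non-atomic and carried by $B(y,r)$, and
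$\mu(T)\le2C_1\alpha(T)$. So Lemma~\ref{doubling} applies with $M=N_2^2$. It
gives $z\in B(y,r)$, with $r'=\rho(z)>0$, such that
$F=E'\cap\pi^{-1}B(z,r')$ has positive measure and
$\mu(B(z,N_2^2r'))\le C_2\hm(F)$. By Lemma~\ref{isometry} there is a first
return branch to $F$, of order $t$ say, whose square $\Psi$ satisfies
\[
|D\Psi-1|\le0.03\ \text{ on }B(z,100r'),\qquad|\Psi(z)-z|\le7r'.
\]
Since $F\subset E'\subset E$, the choice of $s$ gives $t\ge s$.

\emph{The contradiction.} Each of $\Phi$ and $\Psi$ moves the points of
$B(z,100r')$ by at most $11r'$. So $\Phi\circ\Psi$ and $\Psi\circ\Phi$ move
the points of $B(z,50r')$ by at most $22r'$, and both have $z$ in their
image. They are inverse branches on $V$ of order $2s+2t$, so they are equal
by \eqref{unique}. It follows that $\Psi(p)$ is fixed by $\Phi$, whence
$\Psi(p)=p$. Now $\Phi^t$ and $\Psi^s$ both have order $2st$ and fix $p$, so
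$\Phi^t=\Psi^s$, again by \eqref{unique}.

Suppose that $z>p$; the other case is symmetric. As $\Phi$ is increasing,
the sequence $\Phi^k(z)$ decreases to $p$. Thus $\Phi(z)=z-10r'<\Psi(z)$.
Since $\Phi$ and $\Psi$ are increasing and commute, induction gives
$\Phi^k(z)<\Psi^k(z)$ for all $k\ge1$. Therefore
\[
\Phi^t(z)\le\Phi^s(z)<\Psi^s(z)=\Phi^t(z),
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both exponents are non-negative by Lemma~\ref{nonneg}. Suppose that
$\lambda_f(\mu)>0$, and let $(V,A)$ be a block. Applying $h$ to each
coordinate identifies the natural extensions of $\mu$ and $h_*\mu$. The
intervals $h(\phi_{\hx,n}(V))$ contain no critical point of $g$, because $h$
respects critical points. So the maps $h\circ\phi_{\hx,n}\circ h^{-1}$ are
inverse branches for $g$. Conditions (B2) and (B3) are topological, so the
image of $(V,A)$ is a block for $g$, and $\lambda_g(h_*\mu)>0$ by
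Proposition~\ref{criterion}. Exchanging $f$ and $g$ completes the proof.
\end{proof}

\section{Inflection points}

This section is not needed for Theorem~\ref{main}. The example has a
strongly recurrent inflection point, as do critical circle maps, whose
exponent also vanishes \cite{dFG}.

\begin{proof}[Proof of Proposition~\ref{example}]
Let $f(x)=1-2x^2$ on $[-1,1]$. For $a\in[0,1]$, let $H_a$ be $(x-a)^3$
followed by the affine map which makes it fix $-1$ and $1$. The polynomial
$g_a=f\circ H_a$ has negative Schwarzian derivative, and its critical points
are $a$ and the turning point $c_a=H_a^{-1}(0)$. It maps each of
$I_L=[-1,c_a]$ and $I_R=[c_a,1]$ homeomorphically onto $[-1,1]$. Moreover
$c_a\mapsto1\mapsto-1$, and the fixed point $-1$ has multiplier
$12(1+a)^2/(1+3a^2)>1$.

Let $w=w_1w_2\dots$ be the period doubling sequence: $w_n=R$ if the exponent
of $2$ in $n$ is even, and $w_n=L$ otherwise. It is not eventually periodic,
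since $w_n\ne w_{2n}$, and
\begin{equation}\label{toeplitz}
w_{m2^j+i}=w_i\qquad\text{for }0<i<2^j,\ m\ge0.
\end{equation}
The points $x$ with $g_a^{n-1}(x)\in I_{w_n}$ for all $n\ge1$ form a
non-empty compact interval $K_a\subset I_R$, possibly a single point, and
$\{(a,x):x\in K_a\}$ is closed. For $a=0$ and $a=1$ the point $a$ is
respectively the left and the right endpoint of $I_R$. In both cases
$a\notin K_a$, since its orbit lands on $-1$. The conditions $a<\min K_a$
and $a>\max K_a$ are open, so some $a\in(0,1)$ lies in $K_a$. Fix this $a$
and put $g=g_a$. Then $a\ne c_a$ is an inflection point with itinerary $w$.

By Singer's theorem, under negative Schwarzian derivative every periodic
orbit which is not repelling attracts a critical point or an endpoint
\cite[Theorem II.6.1]{dMvS}. So all periodic orbits of $g$ are repelling. A
$C^2$ map with non-flat critical points has no wandering interval
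\cite[Chapter IV, Theorem A]{dMvS}. Hence there is no non-degenerate
interval on which all iterates of $g$ are monotone
\cite[Lemma II.3.1]{dMvS}. Itineraries therefore separate points, and $g$ is
conjugate to $f$.

Let $\nu$ be an ergodic measure of $g$ on $\omega(a)$. By \eqref{toeplitz},
the itinerary of a point of $\omega(a)$ contains every prefix of $w$. So
$\omega(a)$ contains no periodic point, and hence none of $c_a,1,-1$. In
particular $\nu$ is non-atomic. The corresponding measure of $f$ is
supported away from $\pm1$, and it has exponent $\log2$ because
$|Df(x)|=2\sqrt{1-f(x)^2}/\sqrt{1-x^2}$.

Suppose that $\lambda_g(\nu)>0$, and let $(V,A)$ be a block. Choose $k$ so
large that, for $\hx\in A$, every point sharing its first $k+1$ symbols with
$x_0$ lies in $V$. Let $G$ be the set of $\hx$ such that, for some $n\ge1$,
the points $x_{-n},\dots,x_k$ have symbols $w_1,\dots,w_{n+k+1}$. By
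\eqref{toeplitz}, every full orbit in $\omega(a)$ visits $G$ with frequency
at least $1-(k+2)2^{-j}$, for every $j$. So $G$ has full measure, and we can
take $\hx\in A\cap G$, with its $n$. Then $g^n(a)\in V$. The points
$\phi_{\hx,n}(g^n(a))$ and $a$ have the same first $n$ symbols and the same
image under $g^n$, so they are equal. This contradicts $Dg(a)=0$. By
Lemma~\ref{nonneg}, $\lambda_g(\nu)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} H. Bruin and G. Keller, \emph{Equilibrium states for
$S$-unimodal maps}, Ergodic Theory Dynam. Systems \textbf{18} (1998),
765--789.

\bibitem{BL} H. Bruin and S. Luzzatto, \emph{Topological invariance of the
sign of the Lyapunov exponents in one-dimensional maps}, Proc. Amer. Math.
Soc. \textbf{134} (2006), 265--272; arXiv:math/0409084.

\bibitem{Do} N. Dobbs, \emph{On cusps and flat tops}, Ann. Inst. Fourier
\textbf{64} (2014), 571--605; arXiv:0801.3815.

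\bibitem{dFG} E. de Faria and P. Guarino, \emph{Real bounds and Lyapunov
exponents}, arXiv:1506.01087.

\bibitem{Ke} G. Keller, \emph{Lifting measures to Markov extensions},
Monatsh. Math. \textbf{108} (1989), 183--200.

\bibitem{Ko} O. Kozlovski, \emph{Getting rid of the negative Schwarzian
derivative condition}, Ann. of Math. \textbf{152} (2000), 743--762.

\bibitem{Le} F. Ledrappier, \emph{Some properties of absolutely continuous
invariant measures on an interval}, Ergodic Theory Dynam. Systems \textbf{1}
(1981), 77--93.

\bibitem{Li} H. Li, \emph{Topological invariance of the Collet--Eckmann
condition for one-dimensional maps}, arXiv:1607.02010.

\bibitem{Ma} R. Ma\~n\'e, \emph{Hyperbolicity, sinks and measure in one
dimensional dynamics}, Comm. Math. Phys. \textbf{100} (1985), 495--524.

\bibitem{MMS} M. Martens, W. de Melo and S. van Strien,
\emph{Julia--Fatou--Sullivan theory for real one-dimensional dynamics}, Acta
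Math. \textbf{168} (1992), 273--318.

\bibitem{dMvS} W. de Melo and S. van Strien, \emph{One-Dimensional
Dynamics}, Springer, Berlin, 1993.

\bibitem{Pr} F. Przytycki, \emph{Lyapunov characteristic exponents are
nonnegative}, Proc. Amer. Math. Soc. \textbf{119} (1993), 309--317.

\bibitem{RL} J. Rivera-Letelier, \emph{Asymptotic expansion of smooth
interval maps}, Ast\'erisque \textbf{416} (2020); arXiv:1204.3071.

\bibitem{SV} S. van Strien and E. Vargas, \emph{Real bounds, ergodicity and
negative Schwarzian for multimodal maps}, J. Amer. Math. Soc. \textbf{17}
(2004), 749--782.

\end{thebibliography}

\end{document}
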